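\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ov}{\mathcal{S}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Cone structure from a spectral gap]{Sharp cone structure of Laplacian embeddings from a spectral gap alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
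We study the embedding of a weighted manifold or graph by its first $N$ Laplacian eigenfunctions. Garc\'ia Trillos, Hoffmann and Hosseini proved that it concentrates on orthogonal cones if the underlying measure is a mixture whose separation is strong compared with a power of $N$. We show that it is enough for $\gamma=\lambda_N/\lambda_{N+1}$ to be smaller than a universal constant. There are then $N$ disjoint sets whose indicators span the low eigenspace up to $O(\sqrt\gamma)$ in operator norm, with no dependence on $N$. The mass outside cones of angle $\sigma\gtrsim\gamma\log(1/\gamma)$ is $O(\kappa\gamma/\sigma)$, where $\kappa$ measures the imbalance of the sets and is bounded for sets of comparable mass. Both this bound and the range of $\sigma$ are optimal up to constants. The result covers mixtures with any overlap below the critical value $1$, and it passes to sampled data down to the connectivity scale of the graph.
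\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine when, and how tightly, the embedding used in spectral clustering concentrates around orthogonal directions. Given a probability measure $\nu$ and a Laplacian with eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and eigenfunctions $u_1,u_2,\dots$, the embedding is $F=(u_1,\dots,u_N)$. If the space has exactly $N$ connected components, $F$ collapses them to $N$ orthogonal vectors. The robust form of this picture is an \emph{orthogonal cone structure}: all but a mass $\delta$ of $F_\sharp\nu$ lies within an angle $\sigma$ of one of $N$ orthogonal directions.

Garc\'ia Trillos, Hoffmann and Hosseini \cite{GHH} established this structure for mixtures of $N$ densities on a manifold, with weights $w_k$. Their theorem involves an overlapping parameter $\Ov$, a coupling parameter $\Cp$ and an indivisibility parameter $\Theta$. It requires $\Ov$ and $\Cp/\Theta$ to be below $N^{-2}$, and the value of $\delta$ that it provides is at least of order
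\begin{equation}\label{eq:old}
 N^{7/2}\,w_{\max}\,\frac{\sqrt{\Cp/\Theta}+\sqrt{\Ov}}{\sigma^2}.
\end{equation}
In practice no mixture decomposition is given, and one chooses $N$ by looking for a jump in the spectrum. We show that such a jump is sufficient, and we find the optimal $\delta$.

\subsection{Overview of main results}

Our first result, Theorem \ref{thm:main}, holds on manifolds and on graphs.

\begin{theorem}[Informal]
If $\gamma=\lambda_N/\lambda_{N+1}$ is below a universal constant, then there are $N$ clusters, with masses $a_1,\dots,a_N$, and $F_\sharp\nu$ has an orthogonal cone structure with
\[
 \delta\lesssim \frac{\kappa\gamma}{\sigma},\qquad \kappa=\Big(N\sum_i a_i^2\Big)^{1/2},
\]
for every $\sigma\gtrsim\gamma\log(1/\gamma)$. The implicit constants are universal.
\end{theorem}

For a mixture with $\Ov<1$ we have $\gamma\le 4\Cp/((1-\Ov)\Theta)$ and $a_i\approx w_i$ (Theorem \ref{thm:mix}). Thus \eqref{eq:old} is replaced by
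\[
 \Big(N\sum_k w_k^2\Big)^{1/2}\frac{\Cp}{(1-\Ov)\,\Theta\,\sigma}.
\]
For comparable weights the number of components disappears. The overlap need not be small, the dependence on $\Cp/\Theta$ is linear, and $\sigma^{-2}$ becomes $\sigma^{-1}$.

The first result can be applied directly to a graph built on $n$ samples from an $m$-dimensional manifold. For this we only need to know the eigenvalues of the graph up to constant factors. This gives Theorem \ref{thm:disc}.

\begin{theorem}[Informal]
With high probability the embedded sample has the same cone structure, with $\gamma+\veps^2\lambda_N$ in place of $\gamma$, once the connectivity length $\veps$ is small and exceeds a constant multiple of $(\log n/n)^{1/m}$.
\end{theorem}

\subsection{Related work}

Orthogonal cone structures were introduced by Schiebinger, Wainwright and Yu \cite{SWY} for a fixed kernel. The setting of shrinking bandwidth and the parameters $\Ov,\Cp,\Theta$ are from \cite{GHH}. The bound $\lambda_{N+1}\ge\Theta$ for mixtures appears in the work of Koehler, Lee and Vuong \cite{KLV}.

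The passage from a spectral gap to sets goes back to Davies \cite{Davies}, who constructed metastable sets for symmetric Markov semigroups, with constants depending on $N$. For graphs, let $\varphi_N$ be the least possible maximal conductance of $N$ disjoint sets. The structure theorems of Peng, Sun and Zanetti \cite{PSZ} and of Macgregor and Sun \cite{MS} assume a partition whose conductances are small compared with $\lambda_{N+1}$. Under that hypothesis the bounds in \cite{MS} are already free of $N$. To verify it from the spectrum one needs a higher-order Cheeger inequality \cite{LOT}. The strongest ones known to us are
\begin{equation}\label{eq:known}
 \varphi_N\le C\sqrt{\lambda_N\log(N+1)}
 \qquad\text{and}\qquad
 \varphi_N\le CN^7\frac{\lambda_N}{\sqrt{\lambda_{N+1}}},
\end{equation}
due to Li \cite{Li} and to Kwok, Lau, Lee, Oveis Gharan and Trevisan \cite{KLLOT}, respectively. Applied to the heat kernel of a graph, they yield Theorem \ref{thm:main}(i) with $\min\{\sqrt{\gamma\log(N+1)},N^7\gamma\}$ in place of $\gamma$. We remove the dependence on $N$. As a by-product, the factor $N^7$ in \eqref{eq:known} can be dropped under a constant gap (Corollary \ref{cor:cheeger}).

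Several of our tools are borrowed. Improving a set by a minimum cut is an idea found in \cite{AL}, and uncrossing minimum cuts is classical \cite{DJPSY}. Oveis Gharan and Trevisan \cite{OT} showed that locally optimal sets in a family that cannot be enlarged are expanders, and a one-sided version of our stable sets is used in \cite{Li}. Lemma \ref{lem:round} performs one step of the threshold dynamics of \cite{MBO} and estimates it in the spirit of \cite{KLLOT}. It shows that a stable set has boundary of order $\gamma$, which is the key to the bounds that are uniform in $N$. The rate $1/\sigma$ comes from the truncation method for elliptic equations with $L^1$ data \cite{BG}, with centers chosen as in \cite{Huber}.

Quantitative spectral convergence of graph Laplacians is studied in \cite{BIK,GGHS,CG}, among others. We need only a coarse comparison of the kind introduced by Kanai \cite{Kanai}, and we prove it below.

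\subsection{Outline}

Section \ref{sec:setup} contains the setting and the statements. Section \ref{sec:disc} gives examples showing optimality and a consequence for graph partitioning. The proofs are in Section \ref{sec:proofs}. The appendix recalls the form of Cheeger's inequality that we use.

\section{Setup and main results}\label{sec:setup}

Let $(X,\nu)$ be a probability space. Unmarked norms and inner products of functions are those of $L^2(\nu)$. The letters $c,C$ denote positive constants that may change from line to line. They are universal unless stated otherwise, and $\asymp$ means equality up to such constants.

\begin{assumption}\label{ass:L}
The operator $L$ is self-adjoint on $L^2(\nu)$ and satisfies $L\one=0$. It has an orthonormal basis of eigenfunctions $u_1,u_2,\dots$ with eigenvalues $0=\lambda_1\le\lambda_2\le\cdots$. For each $t>0$ there is a symmetric probability measure $J_t$ on $X\times X$ with
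\[
 \langle f,e^{-tL}g\rangle=\int f(x)g(y)\,dJ_t(x,y).
\]
\end{assumption}

The measure $J_t$ is given by the heat kernel, and its marginals are $\nu$. There are two main examples.
\begin{itemize}
\item $X$ is a finite set and $Lf(x)=\nu(x)^{-1}\sum_yW_{xy}(f(x)-f(y))$, with symmetric weights $W_{xy}\ge0$.
\item $X=\M$ is either $\R^d$ or a smooth closed connected submanifold of $\R^d$, and $d\nu=\rho\,dx$ with $0<\rho\in C^1$. The operator is $\Delta_\rho=-\rho^{-1}\operatorname{div}(\rho\nabla\,\cdot)$, with form $\En(u)=\int|\nabla u|^2d\nu$ on $H^1(\nu)$. On $\R^d$ we assume, as in \cite{GHH}, that its spectrum is discrete.
\end{itemize}
We write $U$ for the span of $u_1,\dots,u_N$ and $\Pi$ for the orthogonal projection onto $U$. The Laplacian embedding is $F=(u_1,\dots,u_N):X\to\R^N$.

\begin{definition}[{\cite{SWY,GHH}}]
Let $\sigma\in(0,\pi/4)$. A probability measure on $\R^N$ has an orthogonal cone structure with parameters $(\sigma,\delta,r)$ if, for some orthonormal basis $e_1,\dots,e_N$, it gives mass at least $1-\delta$ to the union of the cones
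\[
 \{z:\ z\cdot e_i>|z|\cos\sigma,\ |z|>r\},\qquad i=1,\dots,N.
\]
\end{definition}

\subsection{Spectral gaps and mixture models}

Our only hypothesis in the general theorem is the following.

\begin{definition}
Let $0<\gamma\le10^{-7}$. We say that $L$ has an $(N,\gamma)$-gap if $\lambda_{N+1}>0$ and $\lambda_N\le\gamma\lambda_{N+1}$.
\end{definition}

A mixture model on $\M$ is a positive density $\rho=\sum_{k=1}^Nw_k\rho_k$, where the $\rho_k$ are $C^1$ probability densities and the $w_k$ are positive and sum to one. Put $d\mu_k=\rho_k\,dx$. The parameters of \cite{GHH} are
\begin{gather*}
 \Ov=\max_{j\ne k}\int\frac{\rho_j\rho_k}{\rho}\,dx,\qquad
 \Cp=\max_k\frac14\int_{\{\rho_k>0\}}\Big|\frac{\nabla\rho_k}{\rho_k}-\frac{\nabla\rho}{\rho}\Big|^2d\mu_k,\\
 \Theta=\min_k\ \inf_{u}\ \frac{\int|\nabla u|^2d\mu_k}{\Var_{\mu_k}(u)} .
\end{gather*}

\subsection{Geometric structure of Laplacian embeddings}

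\subsubsection{The general and continuum settings}

\begin{theorem}\label{thm:main}
Suppose that $L$ satisfies Assumption \ref{ass:L} and has an $(N,\gamma)$-gap. Then there are disjoint sets $A_1,\dots,A_N$, with masses $a_i=\nu(A_i)>0$, and an orthonormal basis $e_1,\dots,e_N$ of $\R^N$ with the following properties.
\begin{enumerate}[(i)]
\item The orthogonal projection $E$ onto the span of $\one_{A_1},\dots,\one_{A_N}$ satisfies
\[
 \|\Pi-E\|_{\rm op}^2\le2000\gamma .
\]
In particular $\sum_ia_i\ge1-2000\gamma$.
\item For every $\sigma\ge C\gamma\log(1/\gamma)$, the fractions
\[
 \delta_i(\sigma)=\frac1{a_i}\,\nu\big\{x\in A_i:\ |\sqrt{a_i}\,F(x)-e_i|\ge\sigma\big\}
\]
satisfy
\begin{equation}\label{eq:rms}
 \Big(\frac1N\sum_{i=1}^N\delta_i(\sigma)^2\Big)^{1/2}\le\frac{C\gamma}{\sigma}.
\end{equation}
\item Let $\kappa=(N\sum_ia_i^2)^{1/2}$. For $C\gamma\log(1/\gamma)\le\sigma<\pi/4$, the measure $F_\sharp\nu$ has an orthogonal cone structure with parameters
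\[
 \Big(\sigma,\ \frac{C\kappa\gamma}{\sigma},\ \frac{1-\sin\sigma}{\sqrt{a_{\max}}}\Big).
\]
\end{enumerate}
\end{theorem}

Note that $\frac12\le\kappa\le\sqrt{Na_{\max}}\le\sqrt N$. Parts (i) and (ii) are uniform in $N$ and in the masses. For a mixture model the sets $A_i$ recover the components, and we obtain the following strengthening of \cite[Theorem 2.5]{GHH}.

\begin{theorem}\label{thm:mix}
Let $\rho$ be a mixture model with $\Ov<1$ and $\Theta>0$ such that $\Delta_\rho$ has discrete spectrum. Suppose that $\gamma>0$ and
\[
 \frac{4\,\Cp}{(1-\Ov)\Theta}\le\gamma\le c .
\]
Then $\Delta_\rho$ has an $(N,\gamma)$-gap, and the sets of Theorem \ref{thm:main} can be numbered so that
\[
 \mu_i(A_i)\ge1-C\gamma,\qquad |a_i/w_i-1|\le C\gamma .
\]
For $C\gamma\log(1/\gamma)\le\sigma<\pi/4$, the numbers $\mu_i\{|\sqrt{w_i}F-e_i|\ge\sigma\}$ obey \eqref{eq:rms} in place of $\delta_i(\sigma)$. Moreover, $F_\sharp\nu$ has an orthogonal cone structure with parameters
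\[
 \Big(\sigma,\ C\Big(N\sum_kw_k^2\Big)^{1/2}\frac\gamma\sigma,\ \frac{1-\sin\sigma}{\sqrt{w_{\max}}}\Big).
\]
\end{theorem}

\subsubsection{The discrete setting}

Now let $\M$ be closed and of dimension $m\ge1$, and put $\rho^-=\min\rho$. Let $\x_1,\dots,\x_n$, with $n>N$, be independent samples from $\nu$, and let $\nu_n$ be their empirical measure. We use the kernelized graph of \cite{GHH}. Fix a non-increasing, compactly supported Lipschitz kernel $\eta\ge0$ with $\int_{\R^m}\eta(|x|)dx=1$. Put $\eta_\veps=\veps^{-m}\eta(\cdot/\veps)$ and $\alpha_\eta=\int_0^\infty\eta(r)r^{m+1}dr$, and define
\[
 d_i=\sum_j\eta_\veps(|\x_i-\x_j|),\qquad
 W_{ij}=\frac{2\eta_\veps(|\x_i-\x_j|)}{\alpha_\eta\veps^2\sqrt{d_id_j}} .
\]
The graph Laplacian is $\Delta_nf(\x_i)=\sum_jW_{ij}(f(\x_i)-f(\x_j))$. Let $F_n$ be the embedding by its first $N$ eigenvectors, orthonormal in $L^2(\nu_n)$.

\begin{theorem}\label{thm:disc}
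There are $c,C>0$, depending only on $\M$ and $\eta$, for which the following holds. Suppose that $\Delta_\rho$ has an $(N,\gamma)$-gap, and let $A_i,a_i,\kappa$ be as in Theorem \ref{thm:main}. Suppose that
\[
 \veps\le c,\qquad \veps\|\nabla\log\rho\|_\infty\le1,\qquad \gamma_\veps:=\gamma+\veps^2\lambda_N\le c .
\]
Then, with probability at least $1-C\veps^{-m}\exp(-cn\veps^m\rho^-)$, the measure $F_{n\sharp}\nu_n$ has an orthogonal cone structure with parameters
\[
 \Big(\sigma,\ \frac{C\kappa\gamma_\veps}{\sigma},\ \frac{1-\sin\sigma}{\sqrt{2a_{\max}}}\Big)
 \qquad\text{for all }\ C\gamma_\veps\log(1/\gamma_\veps)\le\sigma<\pi/4 .
\]
Moreover, there are non-random disjoint sets $\tilde A_i$ with $\nu(A_i\triangle\tilde A_i)\le C\gamma_\veps a_i$ and the following property. On the same event, the fractions of the samples in $\tilde A_i$ that miss the $i$-th cone have root mean square at most $C\gamma_\veps/\sigma$.

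Under the hypotheses of Theorem \ref{thm:mix}, the $a_i$ may be replaced by the $w_i$, and $\gamma_\veps\le\gamma(1+\veps^2\Theta)$.
\end{theorem}

The failure probability is smaller than any given power of $1/n$ once $n\veps^m\rho^-$ is a large enough multiple of $\log n$. Unlike the bound in \cite[Theorem 2.11]{GHH}, ours has no term of the form $\log(n)^{p}/(\veps n^{1/m})$. Its constants do not depend on $N$ or $\rho$.

\section{Discussion}\label{sec:disc}

\subsection{Optimality of the bounds}

Two vectors in the union of $N$ orthogonal cones of angle $\sigma$ make an angle that is either less than $2\sigma$ or within $2\sigma$ of $\pi/2$. The first two examples use only this fact, so their lower bounds hold for every basis and every $r$.

\begin{example}[The rate and the range of angles]\label{ex:circle}
Let $\M=\R/4R\mathbb Z$ with $R$ large. Choose a smooth odd function $V$ with $V(2R-x)=V(x)$, $|V'|\le2$, and $|V(x)-x|\le1$ on $[0,R]$. Let $\rho_1=e^{V}/Z$, $\rho_2=e^{-V}/Z$ and $w_1=w_2=\frac12$. Then $Z\asymp e^R$ and $\rho\asymp e^{|x|-R}$ on $[-R,R]$.

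Each $\rho_k$ is within a constant factor of a truncated two-sided exponential density, so $\Theta\ge c$. Also
\[
 \Ov=\int\frac{dx}{Z\cosh V}\le Ce^{-R},\qquad
 \Cp=\int\frac{(V')^2e^{-V}}{4Z\cosh^2V}\,dx\le Ce^{-R}.
\]
Hence Theorem \ref{thm:mix} applies with $\gamma=Ce^{-R}$.

Let $u$ be the positive first eigenfunction of $\Delta_\rho$ on $[0,R]$ with $u(0)=u'(R)=0$. Extend it with the symmetries of $V$ and normalize it in $L^2(\nu)$. Testing with $\min\{x,1\}$ shows that its eigenvalue $\lambda$ is at most $Ce^{-R}$. Since $\lambda_3\ge\Theta$ by Lemma \ref{lem:eig}, we may take $F=(1,u)$.

From $\rho u'(x)=\lambda\int_x^Ru\rho$ we get $0\le u'\le Ce^{-x}$ on $[0,R]$. Thus $1\le u(R)\le C$, and $u\asymp1$ on $I=[R-1,R]$. The same identity now gives $u'\asymp\lambda e^{R-x}$ on $[0,R-1]$, and integrating shows that $\lambda\asymp e^{-R}$. Therefore $u(R)-u(x)\asymp e^{-x}$ on $[0,R-2]$, and
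\[
 u(R)^2-1=\int\big(u(R)^2-u^2\big)\,d\nu\asymp Re^{-R}.
\]
We draw two conclusions, using that $\nu(I)\asymp1$.

First, let $\gamma\log(1/\gamma)\le\sigma\le c$. If $y\in I$ and $0\le x\le\log(1/\sigma)-C$, then the angle between $F(x)$ and $F(y)$ lies in $[2\sigma,\pi/2-2\sigma]$. One of these two intervals therefore misses the cones, and $\delta\ge c\gamma/\sigma$.

Second, if $y\in I$ and $x\in-I$, the angle is at least $\pi/2+cRe^{-R}$. Hence $\delta\ge c$ for all $\sigma\le c\gamma\log(1/\gamma)$. The restriction on $\sigma$ in our theorems is thus necessary.
\end{example}

\begin{example}[The imbalance factor]\label{ex:star}
Let $\ell\ge2$ and $\gamma\le q\le1$. Consider a star with a center $o$ of mass $1$, inner vertices $h_1,\dots,h_\ell$ of mass $q/\ell$, and outer vertices $t_1,\dots,t_\ell$ of mass $1/\ell$. The edges $oh_j$ have weight $q/\ell$, and the edges $h_jt_j$ have weight $\gamma/(2\ell)$. Normalizing masses and weights by a common factor only rescales $F$, so we postpone it.

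Functions that are constant on $\{o,h_1,\dots,h_\ell\}$ show that $\lambda_{\ell+1}\le\gamma$. Deleting the outer edges leaves the eigenvalues $0$ (with multiplicity $\ell+1$), $1$ and $1+q$. Hence $\lambda_{\ell+2}\ge1$.

By symmetry we can write $F=(F',F'')$, where $F'$ is invariant under permutations of the rays. The $\ell-1$ components of $F''$ vanish at $o$ and equal $v_jx$ and $v_jy$ at $h_j$ and $t_j$. Here $\sum v_j=0$, $\sum v_j^2=\ell$ and $qx^2+y^2=1$. The eigenvalue equation at $h_j$ gives
\[
 x=\frac{\gamma y}{2q(1-\lambda)+\gamma},\qquad\text{so}\qquad |F''(h_j)|=\sqrt{\ell-1}\,|x|\asymp\frac{\sqrt\ell\,\gamma}q .
\]
The equation at $o$ gives $|F'(h_j)-F'(o)|\le(\gamma/q)|F(o)|$, and $1/3\le|F(o)|^2\le1$. The angle between $F(o)$ and $F(h_j)$ is thus comparable to $\sqrt\ell\gamma/q$ when this number is small.

Let $\sqrt\ell\gamma\le\sigma\le c$, and take $q$ to be a small constant times $\sqrt\ell\gamma/\sigma$. Then the angle lies in $[2\sigma,\pi/2-2\sigma]$, so either $o$ or every $h_j$ misses the cones.

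Finally, take $M$ disjoint copies of the star, put $N=M(\ell+1)$, and normalize. We get
\[
 \delta\ge q/3\ge c\sqrt\ell\,\gamma/\sigma .
\]
By \eqref{eq:poinc} each set $A_i$ lies in one star, so $\kappa\le\sqrt{N/M}=\sqrt{\ell+1}$. Theorem \ref{thm:main}(iii) is therefore sharp for every order of magnitude of $\kappa$ between $1$ and $\sqrt N$.
\end{example}

\begin{example}[The overlap threshold]
Let $\rho_1=\rho_2$ be uniform on the unit circle. Then $\Ov=1$, $\Cp=0$ and $\Theta=1$. The embedding is $F=(1,\sqrt2\cos x)$, and the mass of any two cones tends to zero with $\sigma$. So the hypothesis $\Ov<1$ cannot be relaxed.
\end{example}

Example \ref{ex:star} is a graph, and we do not prove that the factor $\kappa$ is needed within the smaller class of mixtures on manifolds. We have also not optimized the universal constants.

\subsection{Extensions and consequences of main results}

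Theorem \ref{thm:main} is deterministic, and its hypothesis can be checked on the graph at hand. It therefore applies to nearest neighbor graphs, to data from unbounded domains, and to other reversible normalizations, whenever the computed eigenvalues show a gap.

It also has a combinatorial consequence. For a weighted graph with positive degrees, the conductance of a set $S$ is the total weight of the edges leaving $S$, divided by the sum of the degrees in $S$.

\begin{corollary}\label{cor:cheeger}
Suppose that the eigenvalues of the normalized Laplacian satisfy $\lambda_{N+1}>0$ and $\lambda_N\le10^{-7}\lambda_{N+1}$. Then there are $N$ disjoint nonempty sets of conductance at most $C\lambda_N/\sqrt{\lambda_{N+1}}$, where $C$ is universal.
\end{corollary}

\section{Proofs of main results}\label{sec:proofs}

Suppose that $L$ has an $(N,\gamma)$-gap. Put $t=5/\lambda_{N+1}$, $T=e^{-tL}$ and $J=J_t$, and define
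\begin{gather*}
 D(f)=\langle f,(I-T)f\rangle=\frac12\int|f(x)-f(y)|^2dJ,\\
 b(S)=D(\one_S)=J(S\times S^c).
\end{gather*}
The operator $T$ commutes with $\Pi$, and
\begin{equation}\label{eq:spec}
 0\le I-T\le5\gamma\ \text{ on }U,\qquad 0\le T\le10^{-2}\ \text{ on }U^\perp .
\end{equation}
In particular $0.99\|(I-\Pi)f\|^2\le D(f)\le\|f\|^2$. We will use the coarea formula
\begin{equation}\label{eq:coarea}
 \frac12\int|f(x)-f(y)|\,dJ=\int_{\R}b(\{f>s\})\,ds .
\end{equation}
If $S_1,\dots,S_k$ are disjoint, then at most two of their indicators differ at any given pair of points. Hence
\begin{equation}\label{eq:span}
 D\Big(\sum_ic_i\one_{S_i}\Big)\le2\sum_ic_i^2\,b(S_i).
\end{equation}

\subsection{Stable sets and the construction of the clusters}

An \emph{improvement} of a measurable set $S$ is a minimizer of
\[
 \Psi_S(R)=b(R)+\tfrac1{16}\,\nu(R\triangle S).
\]
A set is \emph{stable} if it is an improvement of itself. A set $S$ is \emph{sparse} if $\nu(S)>0$ and $b(S)\le\nu(S)/8$.

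\begin{lemma}\label{lem:improve}
Every set has an improvement, and every improvement is stable. Finitely many disjoint sets have pairwise disjoint improvements.
\end{lemma}

\begin{proof}
The functional
\[
 f\mapsto\frac12\int|f(x)-f(y)|\,dJ+\frac1{16}\|f-\one_S\|_{L^1}
\]
is convex and continuous on $L^2(\nu)$. It thus attains its minimum on the weakly compact set $\{0\le f\le1\}$. By \eqref{eq:coarea} it equals $\int_0^1\Psi_S(\{f>s\})ds$ there, so almost every level set of a minimizer is an improvement. Stability follows from the triangle inequality for $\nu(\cdot\triangle\cdot)$.

Let $R,R'$ be improvements of disjoint sets $S,S'$. We have
\begin{align*}
 b(R\setminus R')+b(R'\setminus R)&\le b(R)+b(R'),\\
 \nu((R\setminus R')\triangle S)+\nu((R'\setminus R)\triangle S')&\le\nu(R\triangle S)+\nu(R'\triangle S').
\end{align*}
The first inequality is the submodularity of $b$, applied to $R$ and the complement of $R'$. In the second, only points of $R\cap R'$ are counted differently on the two sides. Such a point is counted at most once on the left and at least once on the right.

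It follows that $R\setminus R'$ is again an improvement of $S$. Given improvements $R_i$ of disjoint sets $S_i$, repeated use of this fact shows that the disjoint sets $R_i\setminus\bigcup_{j\ne i}R_j$ are improvements as well.
\end{proof}

\begin{lemma}\label{lem:round}
Every stable set satisfies $b(S)\le850\gamma\,\nu(S)$. Every improvement of a sparse set has positive measure.
\end{lemma}

\begin{proof}
Let $S$ be any set, and put $f=T\one_S$. Then $0\le f\le1$ and $\|f-\one_S\|_{L^1}=2b(S)$. The set $Y=\{|f-\one_S|\ge1/3\}$ therefore has measure at most $6b(S)$. It contains $S\triangle\{f>s\}$ for every $s\in(1/3,2/3)$.

Let $\psi$ be the truncation of $f$ to the range $[1/3,2/3]$. If $\psi(x)\ne\psi(y)$, then $x\in Y$, or $y\in Y$, or $\one_S(x)\ne\one_S(y)$. These pairs have $J$-measure at most $14b(S)$. By \eqref{eq:coarea} and the Cauchy--Schwarz inequality,
\[
 3\int_{1/3}^{2/3}b(\{f>s\})\,ds=\frac32\int|\psi(x)-\psi(y)|\,dJ\le\frac32\sqrt{14b(S)\cdot2D(f)} .
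\]
The right side is at most $8\sqrt{b(S)D(f)}$. Splitting $\one_S$ along $U\oplus U^\perp$ and using \eqref{eq:spec}, we get $D(f)\le5\gamma\nu(S)+10^{-4}b(S)$. Using a suitable level set of $f$ as a competitor, we conclude that
\begin{equation}\label{eq:round}
 \min\Psi_S\le8\sqrt{b(S)\big(5\gamma\nu(S)+10^{-4}b(S)\big)}+\tfrac38\,b(S).
\end{equation}

If $S$ is stable, the left side is $b(S)$. Then $b(S)\le(64/5)^2\big(5\gamma\nu(S)+10^{-4}b(S)\big)$, which gives the first claim. If $S$ is sparse, the right side of \eqref{eq:round} is at most
\[
 \Big(\sqrt{40\gamma+10^{-4}}+\tfrac3{64}\Big)\nu(S)<\tfrac1{16}\nu(S)=\Psi_S(\emptyset),
\]
which gives the second.
\end{proof}

For a set $A_i$ of mass $a_i>0$, let $\nu_i=a_i^{-1}\nu|_{A_i}$. For scalar or vector valued functions, put
\[
 D_i(f,g)=\frac1{2a_i}\int_{A_i\times A_i}(f(x)-f(y))\cdot(g(x)-g(y))\,dJ,\qquad D_i(f)=D_i(f,f).
\]
We fix $K=7200$.

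\begin{proposition}\label{prop:clusters}
There are disjoint sets $A_1,\dots,A_N$ of positive mass such that $b(A_i)\le850\gamma a_i$ and
\begin{equation}\label{eq:poinc}
 \Var_{\nu_i}(f)\le\int(f-\theta)^2d\nu_i\le K\,D_i(f)
\end{equation}
for every $f\in L^2(\nu_i)$ and every median $\theta$ of $f$ under $\nu_i$.
\end{proposition}

\begin{proof}
Let $k$ be the largest number of disjoint sparse sets. Since $X$ is sparse, $k\ge1$. On the span of the indicators of disjoint sparse sets, \eqref{eq:span} gives $D(f)\le\frac14\|f\|^2$. So $\Pi$ is injective on that span, and $k\le N$.

By Lemmas \ref{lem:improve} and \ref{lem:round}, there are $k$ disjoint stable sets $A_1,\dots,A_k$ of positive mass, with $b(A_i)\le850\gamma a_i$. They are themselves sparse. By the maximality of $k$, no $A_i$ contains two disjoint sparse sets, and $A_0=X\setminus\bigcup_{i\ge1}A_i$ contains no sparse set.

\emph{Step 1: the Poincar\'e inequality.} Let $i\ge1$ and $S\subset A_i$, with $0<\nu(S)\le a_i/2$. If $b(S)\le\nu(S)/10$, then
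\[
 b(A_i\setminus S)\le b(A_i)+b(S)\le\big(1700\gamma+\tfrac1{10}\big)\,\nu(A_i\setminus S).
\]
Both $S$ and $A_i\setminus S$ would then be sparse. Hence $b(S)>\nu(S)/10$.

Stability gives $b(A_i)\le b(A_i\setminus S)+\nu(S)/16$, which is the same as
\[
 J(S\times A_i^c)\le J(S\times(A_i\setminus S))+\tfrac1{16}\nu(S).
\]
The two $J$-terms add up to $b(S)$. Therefore
\[
 J(S\times(A_i\setminus S))\ge\tfrac12\big(\tfrac1{10}-\tfrac1{16}\big)\nu(S)\ge\tfrac1{60}\nu(S).
\]
Apply Lemma \ref{lem:cheeger} on $A_i$ to $(f-\theta)_+$ and to $(f-\theta)_-$, and add. This proves \eqref{eq:poinc}.

\emph{Step 2: there are $N$ sets.} Suppose that $k<N$. Then some nonzero $f\in U$ has mean zero on each of $A_1,\dots,A_k$. By \eqref{eq:poinc}, $\|f\one_{A_0^c}\|^2\le K D(f)$.

Every $S\subset A_0$ satisfies $b(S)\ge\nu(S)/8$. Lemma \ref{lem:cheeger}, applied on $X$ to $|f|\one_{A_0}$, gives
\[
 \|f\one_{A_0}\|^2\le128\,D(f\one_{A_0})\le256\big(D(f)+\|f\one_{A_0^c}\|^2\big).
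\]
Altogether,
\[
 \|f\|^2\le(257K+256)\,D(f)\le1.9\cdot10^6\cdot5\gamma\,\|f\|^2<\|f\|^2 .
\]
This contradiction shows that $k=N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use the sets of Proposition \ref{prop:clusters}.

\begin{proof}[Proof of (i)]
If $f$ is in the range of $E$, then \eqref{eq:span} gives
\[
 0.99\|(I-\Pi)f\|^2\le D(f)\le1700\gamma\|f\|^2 .
\]
Two orthogonal projections of the same finite rank satisfy $\|\Pi-E\|_{\rm op}=\|(I-\Pi)E\|_{\rm op}$, and the bound follows. Since $\one\in U$, we also get $\nu(A_0)=\|(\Pi-E)\one\|^2\le2000\gamma$.
\end{proof}

To obtain the rate $1/\sigma$, we view the eigenvalue equation on $A_i$ as a Neumann problem whose data are small in $L^1$. For a vector valued function $G$ with components in $U$, define
\[
 \xi_i(G)=\frac1{\sqrt{a_i}}\Big(\int_{A_i}|(I-T)G|\,d\nu+\int_{A_i\times A_i^c}|G(x)-G(y)|\,dJ\Big).
\]
The Cauchy--Schwarz inequality gives
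\[
 \xi_i(G)^2\le2\int_{A_i}|(I-T)G|^2d\nu+\frac{2b(A_i)}{a_i}\int_{A_i\times X}|G(x)-G(y)|^2dJ .
\]
Summing over $i$ and using \eqref{eq:spec}, we obtain
\begin{equation}\label{eq:flux}
 \sum_{i=1}^N\xi_i(G)^2\le C\gamma^2\|G\|^2 .
\end{equation}

\begin{lemma}\label{lem:weak}
For every such $G$, every $i$ and every $s>0$, there is a point $z$ with
\[
 \nu_i\{|\sqrt{a_i}\,G-z|\ge s\}\le K\xi_i(G)/s .
\]
\end{lemma}

\begin{proof}
Put $H=\sqrt{a_i}\,G$. Let $\varphi$ be bounded and vector valued on $A_i$, and extend it by zero. Splitting the integral $\int(G(x)-G(y))\cdot\varphi(x)\,dJ$ according to whether $y\in A_i$, we find
\[
 \langle(I-T)G,\varphi\rangle=a_iD_i(G,\varphi)+\int_{A_i\times A_i^c}(G(x)-G(y))\cdot\varphi(x)\,dJ .
\]
Hence $D_i(H,\varphi)\le\xi_i(G)\|\varphi\|_\infty$.

Let $\pi$ be the nearest point projection onto the closed ball of radius $s$ about the origin. It is the gradient of the convex function $h$ that equals $|y|^2/2$ for $|y|\le s$ and $s|y|-s^2/2$ otherwise. Let $z$ minimize the coercive function $z\mapsto\int h(H-z)\,d\nu_i$. Then $\varphi=\pi(H-z)$ has mean zero under $\nu_i$.

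Since $|\pi(p)-\pi(p')|^2\le(p-p')\cdot(\pi(p)-\pi(p'))$, we have $D_i(\varphi)\le D_i(H,\varphi)$. Applying \eqref{eq:poinc} to each component of $\varphi$ gives
\[
 s^2\nu_i\{|H-z|\ge s\}\le\int|\varphi|^2d\nu_i\le KD_i(\varphi)\le K\xi_i(G)\,s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:median}
Let $u\in U$ with $\|u\|=1$, and let $\theta$ be a median of $v=\sqrt{a_i}\,u$ under $\nu_i$. Then $\int|v-\theta|\,d\nu_i\le C\gamma\log(1/\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:flux}, $\xi_i(u)\le C\gamma$. If $K\xi_i(u)/s<1/2$, then the interval $(z-s,z+s)$ given by Lemma \ref{lem:weak} carries more than half of the distribution of $v$, and so it contains $\theta$. Whether or not this is the case, it follows that $\nu_i\{|v-\theta|\ge2s\}\le2K\xi_i(u)/s$.

Also $\int(v-\theta)^2d\nu_i\le KD(u)\le C\gamma$ by \eqref{eq:poinc}. Therefore
\[
 \nu_i\{|v-\theta|\ge s\}\le\min\{1,\ C\gamma/s,\ C\gamma/s^2\},
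\]
and we integrate over $s>0$.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Let $m_i=\int\sqrt{a_i}\,F\,d\nu_i$. This is the coordinate vector of $\Pi\one_{A_i}/\sqrt{a_i}$ in the basis $u_1,\dots,u_N$. By (i), the matrix with columns $m_i$ has its singular values in $[1-2000\gamma,1]$. Let $e_1,\dots,e_N$ be the columns of the orthogonal factor in its polar decomposition. Then $|m_i-e_i|\le2000\gamma$.

Fix $i$, put $s=\sigma/3$, and let $z$ be given by Lemma \ref{lem:weak} for $G=F$. We claim that
\begin{equation}\label{eq:deltai}
 \delta_i(\sigma)\le2K\xi_i(F)/s .
\end{equation}
This is trivial unless $K\xi_i(F)/s<1/2$, so assume that inequality. Choose a unit vector $e$ with $e\cdot(m_i-z)=|m_i-z|$. Under $\nu_i$, the function $\sqrt{a_i}\,e\cdot F$ has mean $e\cdot m_i$, and its medians lie within $s$ of $e\cdot z$. Lemma \ref{lem:median} gives $|m_i-z|\le s+C\gamma\log(1/\gamma)$.

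By the lower bound on $\sigma$, it follows that $|e_i-z|\le2s$. Hence $|\sqrt{a_i}F-e_i|\ge\sigma$ implies $|\sqrt{a_i}F-z|\ge s$, which proves \eqref{eq:deltai}. Since $\|F\|^2=N$, part (ii) follows from \eqref{eq:flux}.

If $|\sqrt{a_i}F(x)-e_i|<\sin\sigma$, then $F(x)$ makes an angle less than $\sigma$ with $e_i$, and $|F(x)|>(1-\sin\sigma)/\sqrt{a_i}$. The mass outside the cones is therefore at most
\[
 \nu(A_0)+\sum_ia_i\delta_i(\sin\sigma)\le2000\gamma+\kappa\Big(\frac1N\sum_i\delta_i(\sin\sigma)^2\Big)^{1/2}\le\frac{C\kappa\gamma}{\sigma}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}}

We first bound the two eigenvalues. The bound on $\lambda_{N+1}$ is the one in \cite{KLV}.

\begin{lemma}\label{lem:eig}
If $\Ov<1$, then $\lambda_N\le4\Cp/(1-\Ov)$ and $\lambda_{N+1}\ge\Theta$.
\end{lemma}

\begin{proof}
If $u\in H^1(\nu)$ has mean zero under each $\mu_k$, then $\En(u)\ge\Theta\sum_kw_k\int u^2d\mu_k=\Theta\|u\|^2$. These are $N$ linear conditions, so $\lambda_{N+1}\ge\Theta$.

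Let $p_k=w_k\rho_k/\rho$ and $f=\sum_kc_kp_k$. The $p_k$ are non-negative and sum to one, and $\nabla p_k=0$ wherever $p_k=0$. By the Cauchy--Schwarz inequality,
\[
 \En(f)\le\sum_kc_k^2\int_{\{p_k>0\}}\frac{|\nabla p_k|^2}{p_k}\,d\nu\le4\Cp\sum_kw_kc_k^2 .
\]
On the other hand,
\[
 f^2=\sum_kc_k^2p_k-\frac12\sum_{j\ne k}(c_j-c_k)^2p_jp_k,
\]
and $\int p_jp_k\,d\nu\le\Ov w_jw_k$ for $j\ne k$. Since $\frac12\sum_{j,k}w_jw_k(c_j-c_k)^2\le\sum_kw_kc_k^2$, we get $\|f\|^2\ge(1-\Ov)\sum_kw_kc_k^2$. The $p_k$ thus span a space of dimension $N$, and the min-max principle gives the bound on $\lambda_N$.
\end{proof}

The next lemma matches sets with components. It is used again in the discrete setting.

\begin{lemma}\label{lem:match}
Let $\mu=\omega+\sum_{k=1}^Nw_k\mu_k$, where $\omega$ is a finite non-negative measure, the $\mu_k$ are probability measures, and $w_k>0$. Let $S_1,\dots,S_N$ be disjoint sets of positive measure. Suppose that, for some $\vartheta\le1/4$ and all $i$,
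\begin{equation}\label{eq:match}
 \omega(S_i)+\sum_kw_k\,\mu_k(S_i)\big(1-\mu_k(S_i)\big)\le\vartheta\,\mu(S_i).
\end{equation}
Then, after renumbering, $\mu_i(S_i)\ge1-\vartheta$ and $w_i\mu_i(S_i)\ge(1-2\vartheta)\mu(S_i)$ for all $i$.
\end{lemma}

\begin{proof}
If $1-\mu_k(S_i)>\vartheta$ for all $k$, then the left side of \eqref{eq:match} exceeds the right side. So for each $i$ some $k$ has $\mu_k(S_i)\ge1-\vartheta$. The sets are disjoint, so different $i$ give different $k$, and we may assume that $k=i$. Then $\mu_k(S_i)\le1/2$ for $k\ne i$, and \eqref{eq:match} yields $\omega(S_i)+\sum_{k\ne i}w_k\mu_k(S_i)\le2\vartheta\mu(S_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Lemma \ref{lem:eig} gives $\lambda_N\le\gamma\Theta\le\gamma\lambda_{N+1}$, so Theorem \ref{thm:main} applies. With $v_i=\Pi\one_{A_i}$,
\[
 \sum_kw_k\Var_{\mu_k}(\one_{A_i})\le2\|\one_{A_i}-v_i\|^2+\frac2\Theta\En(v_i)\le4002\gamma a_i .
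\]
Lemma \ref{lem:match}, with $\omega=0$, gives $\mu_i(A_i)\ge1-C\gamma$ and $|a_i/w_i-1|\le C\gamma$.

For $\sigma$ in the stated range, $|\sqrt{a_i}F-e_i|<\sigma/2$ therefore implies $|\sqrt{w_i}F-e_i|<\sigma$. Since $w_i\mu_i\le\nu$,
\[
 \mu_i\{|\sqrt{w_i}F-e_i|\ge\sigma\}\le C\gamma+2\delta_i(\sigma/2).
\]
This proves the analogue of \eqref{eq:rms}. The mass outside the cones is at most $\sum_iw_i\mu_i\{|\sqrt{w_i}F-e_i|\ge\sin\sigma\}$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{From continuum to discrete: comparison of the spectra}

In this subsection and the next, constants depend on $\M$ and $\eta$. We write $\|\cdot\|_n$ for the norm of $L^2(\nu_n)$ and $\lambda_{n,k}$ for the eigenvalues of $\Delta_n$. The quadratic form of $\Delta_n$ is
\[
 \En_n(f)=\frac1{2n}\sum_{i,j}W_{ij}(f(\x_i)-f(\x_j))^2 .
\]

Choose $0<r_0<r_1$ with $\eta(r_0)>0=\eta(r_1)$, and put $h=r_0\veps/5$. Let $\{z_\alpha\}$ be a maximal $h$-separated set for the geodesic distance $d$. Let $\{V_\alpha\}$ be a corresponding Voronoi partition, so that $B(z_\alpha,h/2)\subset V_\alpha\subset B(z_\alpha,h)$. We write
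\[
 \alpha\sim\beta\ \text{ if }\ d(z_\alpha,z_\beta)\le3h,\qquad
 \alpha\approx\beta\ \text{ if }\ d(z_\alpha,z_\beta)\le(2r_1+r_0)\veps .
\]
Both relations include $\alpha=\beta$.

For $\veps\le c$, each index is related to a bounded number of others, and $|x-y|\le r_1\veps$ implies $d(x,y)\le2r_1\veps$. Geodesic balls of radius $C\veps$ are uniformly bi-Lipschitz to Euclidean balls, and $\rho$ varies on them by a bounded factor. Hence $\nu(V_\alpha)\asymp\rho(z_\alpha)\veps^m$, and every such ball $B$ satisfies the Poincar\'e inequality
\begin{equation}\label{eq:local}
 \inf_{\theta\in\R}\int_B(u-\theta)^2d\nu\le C\veps^2\int_B|\nabla u|^2d\nu .
\end{equation}
By Chernoff's bound, the event
\begin{equation}\label{eq:event}
 \tfrac12\nu(V_\alpha)\le\nu_n(V_\alpha)\le\tfrac32\nu(V_\alpha)\quad\text{for all }\alpha
\end{equation}
has probability at least $1-C\veps^{-m}\exp(-cn\veps^m\rho^-)$. We work on this event from now on.

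Let $n_\alpha$ be the number of samples in $V_\alpha$. Then $d_i\asymp n_\alpha\veps^{-m}$ for $\x_i\in V_\alpha$, and $n_\alpha\asymp n_\beta\asymp n\nu(V_\alpha)$ for $\alpha\approx\beta$. Consequently, for $\x_i\in V_\alpha$ and $\x_j\in V_\beta$,
\begin{equation}\label{eq:weights}
 c\,\one_{\alpha\sim\beta}\,\frac{\nu(V_\alpha)}{\veps^2n_\alpha n_\beta}\le\frac{W_{ij}}n\le C\,\one_{\alpha\approx\beta}\,\frac{\nu(V_\alpha)}{\veps^2n_\alpha n_\beta}.
\end{equation}
For $u\in H^1(\nu)$, let $\bar u$ be the function that equals, on each $V_\alpha$, the $\nu$-average $\bar u_\alpha$ of $u$ over that cell.

\begin{lemma}\label{lem:compare}
For $u\in H^1(\nu)$ we have $\|u-\bar u\|^2\le C\veps^2\En(u)$ and $\En_n(\bar u)\le C\En(u)$. Moreover,
\[
 \lambda_{n,N}\le C\lambda_N,\qquad \lambda_{n,N+1}\ge c\big(\lambda_{N+1}^{-1}+\veps^2\big)^{-1}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:local} to a ball about $z_\alpha$ that contains every $V_\beta$ with $\beta\approx\alpha$, and sum over $\alpha$. These balls have bounded overlap, so
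\[
 \|u-\bar u\|^2+\sum_{\alpha\approx\beta}\nu(V_\alpha)(\bar u_\alpha-\bar u_\beta)^2\le C\veps^2\En(u).
\]
With \eqref{eq:weights}, this proves the first two bounds. For $u\in U$ we obtain
\[
 \|\bar u\|_n^2\ge\tfrac12\|\bar u\|^2\ge\tfrac12(1-C\veps^2\lambda_N)\|u\|^2\ge\tfrac14\|u\|^2 .
\]
The min-max principle then gives $\lambda_{n,N}\le C\lambda_N$.

Conversely, let $f$ be a function on the sample. Let $f_\alpha$ be its average over the samples in $V_\alpha$, and put $\hat f=\sum_\alpha f_\alpha\one_{V_\alpha}$. Jensen's inequality and \eqref{eq:weights} give
\begin{equation}\label{eq:jensen}
 \|f-\hat f\|_n^2+\sum_{\alpha\sim\beta}\nu(V_\alpha)(f_\alpha-f_\beta)^2\le C\veps^2\En_n(f).
\end{equation}
Let $\{\chi_\alpha\}$ be the partition of unity obtained by dividing the functions $(2h-d(\cdot,z_\alpha))_+$ by their sum, which is at least $h$. Then $|\nabla\chi_\alpha|\le C/\veps$. Put $\mathcal If=\sum_\alpha f_\alpha\chi_\alpha$. Almost everywhere on $V_\alpha$,
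\[
 |\mathcal If-f_\alpha|^2+\veps^2|\nabla\mathcal If|^2\le C\sum_{\beta\sim\alpha}(f_\alpha-f_\beta)^2 .
\]
By \eqref{eq:event} and \eqref{eq:jensen}, it follows that
\[
 \En(\mathcal If)\le C\En_n(f),\qquad \|f\|_n^2\le C\|\mathcal If\|^2+C\veps^2\En_n(f).
\]
If $\mathcal If\perp U$, we deduce that $\|f\|_n^2\le C(\lambda_{N+1}^{-1}+\veps^2)\En_n(f)$. Such $f$ form a subspace of codimension at most $N$, and the last bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}}

\begin{proof}
By Lemma \ref{lem:compare}, $\Delta_n$ has an $(N,C\gamma_\veps)$-gap. Theorem \ref{thm:main} provides sets $A_{n,i}$ with masses $a_{n,i}$, fractions $\delta_{n,i}$, and projections $\Pi_n$ and $E_n$. It remains to match these sets with the $A_i$.

Let $v_i=\Pi\one_{A_i}$, so that $\En(v_i)\le\lambda_Na_i$. Theorem \ref{thm:main}(i) and Lemma \ref{lem:compare} give $\|\one_{A_i}-\bar v_i\|^2\le C\gamma_\veps a_i$.

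Let $\tilde A_i$ be the union of the cells $V_\alpha$ with $\nu(A_i\cap V_\alpha)>\nu(V_\alpha)/2$. These sets are disjoint and non-random. On each cell, $\one_{\tilde A_i}$ and $\bar v_i$ are constant, and $\one_{A_i}=\one_{\tilde A_i}$ on at least half of the cell. Hence
\[
 \|\one_{\tilde A_i}-\bar v_i\|^2\le2\|\one_{A_i}-\bar v_i\|^2\le C\gamma_\veps a_i .
\]
It follows that $\nu(A_i\triangle\tilde A_i)\le C\gamma_\veps a_i$. By \eqref{eq:event}, we also have $\nu_n(\tilde A_i)\asymp a_i$ and $\|\one_{\tilde A_i}-\bar v_i\|_n^2\le C\gamma_\veps a_i$. Furthermore,
\[
 \|(I-E_n)\bar v_i\|_n^2\le\frac{2\En_n(\bar v_i)}{\lambda_{n,N+1}}+2\|\Pi_n-E_n\|_{\rm op}^2\|\bar v_i\|_n^2\le C\gamma_\veps a_i .
\]
Therefore $\|(I-E_n)\one_{\tilde A_i}\|_n^2\le C\gamma_\veps\nu_n(\tilde A_i)$.

The last inequality is exactly \eqref{eq:match} for $\mu=\nu_n$, $S_i=\tilde A_i$ and $\vartheta=C\gamma_\veps$. Here the components are the normalized restrictions of $\nu_n$ to the $A_{n,k}$, and $\omega$ is the remainder. After renumbering, Lemma \ref{lem:match} gives
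\[
 \nu_n(\tilde A_i\triangle A_{n,i})\le C\gamma_\veps\nu_n(\tilde A_i),\qquad
 a_{n,i}\le\tfrac32(1+C\gamma_\veps)a_i\le1.8\,a_i .
\]

The cone structure now follows from Theorem \ref{thm:main}(iii) for $\Delta_n$. The fraction of the samples in $\tilde A_i$ that miss the $i$-th cone is at most $C\gamma_\veps+2\delta_{n,i}(\sin\sigma)$, and \eqref{eq:rms} bounds its root mean square. For a mixture, $a_i=(1+O(\gamma))w_i$, so $a_{n,i}\le2w_i$. Finally, $\lambda_N\le\gamma\Theta$ gives the bound on $\gamma_\veps$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:cheeger}}

\begin{proof}
If $\lambda_N=0$, take $N$ connected components. Otherwise put $\gamma=\lambda_N/\lambda_{N+1}$. Let $\nu$ be proportional to the degrees, and let $J_0$ be the probability measure on ordered pairs proportional to the edge weights. The normalized Laplacian is similar to the operator $L$ with form $\En(f)=\frac12\int(f(x)-f(y))^2dJ_0$, and the conductance of $S$ is $J_0(S\times S^c)/\nu(S)$.

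Let $f_i=T\one_{A_i}$. Since $se^{-2s}\le1-e^{-s}$ for $s\ge0$, we have $\En(f_i)\le b(A_i)/t\le170\lambda_Na_i$. Since $\|f_i-\one_{A_i}\|_{L^1}=2b(A_i)$, the set $Y=\{1/3\le f_i\le5/6\}$ has measure at most $C\gamma a_i$.

Let $\psi$ be the truncation of $f_i$ to $[1/2,2/3]$. If $x,y\notin Y$, then $|\psi(x)-\psi(y)|\le(f_i(x)-f_i(y))^2$. Treating the other pairs with the Cauchy--Schwarz inequality, and using $\lambda_{N+1}\le2$, we get
\[
 \int|\psi(x)-\psi(y)|\,dJ_0\le2\sqrt{\nu(Y)\En(f_i)}+2\En(f_i)\le Ca_i\frac{\lambda_N}{\sqrt{\lambda_{N+1}}}.
\]
By the coarea formula for $J_0$, some set $S_i=\{f_i>s_i\}$ with $s_i\in(1/2,2/3)$ satisfies $J_0(S_i\times S_i^c)\le Ca_i\lambda_N/\sqrt{\lambda_{N+1}}$. Its mass is at least $a_i-6b(A_i)\ge a_i/2$. The sets $S_i$ are disjoint because $\sum_if_i\le1$.
\end{proof}

\appendix

\section{Cheeger's inequality}

The following is the classical estimate, in the form used in Proposition \ref{prop:clusters}.

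\begin{lemma}\label{lem:cheeger}
Let $J$ be a symmetric measure on $X\times X$ with marginals $\nu$. Let $Y\subset X$, and let $g\ge0$ be square integrable on $Y$. Suppose that $h>0$ and that $J(S\times(Y\setminus S))\ge h\,\nu(S)$ for every level set $S=\{x\in Y:g(x)>s\}$ with $s>0$. Then
\[
 h^2\int_Yg^2d\nu\le\int_{Y\times Y}(g(x)-g(y))^2dJ .
\]
\end{lemma}

\begin{proof}
Integrate the hypothesis over the level sets of $g^2$, and apply the Cauchy--Schwarz inequality:
\begin{align*}
 h\int_Yg^2d\nu&\le\frac12\int_{Y\times Y}|g(x)^2-g(y)^2|\,dJ\\
 &\le\frac12\Big(\int_{Y\times Y}(g(x)-g(y))^2dJ\Big)^{1/2}\Big(4\int_Yg^2d\nu\Big)^{1/2}.\qedhere
\end{align*}
\end{proof}

\end{document}
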